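\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Der{\operatorname{D^b}}
\newcommand\md{\operatorname{mod}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Groth{\operatorname{K_0}}
\newcommand\dual{\operatorname{D}}
\newcommand\Her{\mathcal{H}}
\newcommand\Clu{\mathcal{C}}
\newcommand\Dd{\mathcal{D}}
\newcommand\Ff{\mathcal{F}}
\newcommand\Mm{\mathcal{M}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Ss{\mathcal{S}}
\newcommand{\ra}{\rightarrow}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

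\begin{document}

\title[The cluster category of a triangular matrix algebra]{The cluster
category of a triangular matrix algebra over a Kronecker algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $A$ be the algebra of triangular $2\times2$-matrices over a
  Kronecker algebra with $m\geq2$ arrows. We describe the rigid objects
  of the cluster category of $A$ by short exact sequences in a
  hereditary category. It follows that every cluster-tilting object
  lifts to a tilting complex whose endomorphism algebra has global
  dimension at most two. Since $A$ is not piecewise hereditary, this
  answers in the negative the question whether such lifts exist only for
  piecewise hereditary algebras. We also show that the tilting graph of
  the cluster category is connected.
\end{abstract}
\maketitle
\sloppy

\section{Introduction}

To a $\tau_2$-finite algebra $A$ of global dimension at most two
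Amiot~\cite{Am} attached a cluster category $\Clu(A)$, together with a
functor $\pi\colon\Der(A)\ra\Clu(A)$. If $T$ is a tilting complex with
$\gldim\End(T)\leq2$, then $\pi T$ is a cluster-tilting object. We say
that $A$ has the \emph{lifting property} if all cluster-tilting objects
arise in this way. Piecewise hereditary algebras have this property,
see~\cite{5clu} and \cite[Prop.~2.3]{BKL}. The problem is whether the
converse holds:
\begin{quote}
  \emph{Is every algebra with the lifting property piecewise
  hereditary?}
\end{quote}
It belongs to the theory of cluster equivalence of Amiot and
Oppermann~\cite{Am2,AO2}, and we take its formulation from
Pan~\cite{Pan}. The best result known to us is in the same paper: the
answer is positive if $A$ has acyclic cluster type.

We show that in general the answer is negative. Let $\Lambda$ be the
path algebra of the Kronecker quiver with $m\geq2$ arrows, and let $A$
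be the algebra of triangular $2\times2$-matrices over $\Lambda$. Then
$A$ is $\tau_2$-finite of global dimension two and is not piecewise
hereditary, see Proposition~\ref{prop:notph}. Nevertheless it has the
lifting property, see Theorem~\ref{thm:lifting}.

The method comes from Barot, Kussin and Lenzing~\cite{BKL}. They treat
the cluster category of a canonical algebra as a hereditary category
$\Her$, on which $\tau$ is an equivalence, enriched by morphisms of
degree one. Cluster-tilting objects then become tilting objects of
$\Her$. Our derived category has no hereditary heart. It is, however,
filtered by copies of the category $\Her$ attached to $\Lambda$
in~\cite[Rem.~2.6]{BKL}, and rigidity confines an object to two adjacent
copies, see Proposition~\ref{prop:rigid}. For rigid objects the role of
the hereditary category is therefore taken over by the category of short
exact sequences in $\Her$. This argument treats all cluster-tilting
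objects at once and makes no use of mutations.

Our second result is that the tilting graph of $\Clu(A)$ is connected,
see Theorem~\ref{thm:connected}. For cluster categories of hereditary
categories connectedness is due to \cite{5clu,BKL,FG}, but the
categories $\Clu(A)$ are not of this kind. We obtain the connectedness
conjecture of Buan-Iyama-Reiten-Scott~\cite{BIRS} and
Gei{\ss}-Leclerc-Schr\"oer~\cite{GLS} for the Weyl group elements of
length six in symmetric rank two, see Corollary~\ref{cor:weyl}. We have
not found these cases in the literature. The general conjecture is not
addressed here.

\section{Basic results}
\label{sec:basic}

\noindent
We work over an algebraically closed field $k$. For classes
$\mathcal{X},\mathcal{Y}$ of objects in a triangulated category,
$\mathcal{X}*\mathcal{Y}$ consists of the objects $E$ occurring in a
triangle $X\ra E\ra Y\ra X[1]$ with $X\in\mathcal{X}$ and
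$Y\in\mathcal{Y}$. An object $X$ is \emph{rigid} if $\Hom(X,X[1])=0$.
Cluster-tilting objects are taken to be basic.

\subsection*{The cluster category}

Let $A$ be a finite dimensional algebra with $\gldim A\leq2$. We write
$\Dd=\Der(A)$, denote the Serre functor by $\nu$, and put
$F=\nu^{-1}[2]$. The algebra is \emph{$\tau_2$-finite} if
$\Hom(A,F^sA)=0$ for almost all $s$. In this case the triangulated hull
$\Clu=\Clu(A)$ of $\Dd/F^\ZZ$ is a Hom-finite algebraic $2$-Calabi-Yau
category with cluster-tilting object $\pi A$, and
$$
\Hom_\Clu(\pi X,\pi Y)=\bigoplus_{s\in\ZZ}\Hom_\Dd(X,F^sY),
$$
see~\cite{Am}. The elements of the summand with index $s$ have
\emph{degree} $s$. A finite dimensional $\ZZ$-graded algebra is local if
its degree zero part is local. Hence $\pi$ preserves indecomposability,
and two indecomposables have isomorphic images if and only if they lie
in the same $F$-orbit. We need two further facts.
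\begin{itemize}
\item[(C1)] Each rigid object of $\Clu$ is isomorphic to $\pi X$ for some
  $X\in\Dd$, see \cite[Sec.~5.2]{AO1}.
\item[(C2)] Each basic rigid object of $\Clu$ is a summand of a
  cluster-tilting object. It is cluster-tilting if and only if the
  number of its indecomposable summands is the rank of $\Groth(\Dd)$,
  see~\cite{AIR}.
\end{itemize}

\subsection*{The hereditary category}

Fix $m\geq2$, and let $\Lambda$ be the Kronecker algebra with $m$
arrows. Let $\Her\subset\Der(\Lambda)$ be the additive closure of the
preprojective modules, the regular modules and the objects $I[-1]$ with
$I$ preinjective. This is a hereditary abelian category with
$\Der(\Her)=\Der(\Lambda)$, and it is stable under $\tau^{\pm1}$. For
$m=2$ it is the category of coherent sheaves on the projective line.

The rigid indecomposables of $\Her$ form a sequence $L_i$, $i\in\ZZ$,
with $\Lambda=L_0\oplus L_1$ and
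\begin{equation}\label{eq:L}
  \tau L_i=L_{i-2},\qquad
  \Ext^1(L_i,L_j)\neq0\iff i\geq j+2 .
\end{equation}
The objects $\Lambda_a=L_a\oplus L_{a+1}$ are tilting objects, and each
rigid object of $\Her$ lies in $\add\Lambda_a$ for some $a$.

\subsection*{Description of $\Dd$ in terms of $\Her$}

From now on $A=\Lambda\otimes_k kA_2$, where $A_2$ is the quiver with two
vertices and one arrow between them. This is the triangular matrix
algebra over $\Lambda$. It is connected, has four simple modules and has
global dimension two.

Let $p_0=(k\ra0)$, $p_1=(k\xrightarrow{1}k)$ and $p_2=(0\ra k)$, and
define $p_i$ for all $i\in\ZZ$ by $p_{i-3}=p_i[1]$. These are the
indecomposables of $\Der(kA_2)$. The Serre functor sends $p_i$ to
$p_{i-1}$. The space $\Hom(p_j,p_i)$ is $k$ for $j-i\in\{0,1\}$ and is
zero otherwise. For $V\in\Her$ we put $P_iV=V\otimes_kp_i\in\Dd$, and we
write $\Pp_i=P_i\Her$. The Serre functor of $\Dd$ is the tensor product
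of the two Serre functors, hence
\begin{equation}\label{eq:F}
  (P_iV)[1]=P_{i-3}V,\qquad \nu P_iV=P_{i-4}\tau V,\qquad
  FP_iV=P_{i-2}\tau^{-1}V .
\end{equation}
For $V,W\in\Her$ the K\"unneth formula gives
\begin{equation}\label{eq:hom}
  \Hom(P_jV,P_iW)=\begin{cases}
    \Hom_\Her(V,W)&\text{if } j-i\in\{0,1\},\\
    \Ext^1_\Her(V,W)&\text{if } j-i\in\{3,4\},\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}

An object of $\Dd$ has a component in $\Der(\Lambda)$ at each vertex of
$A_2$. Gluing two copies of the $t$-structure with heart $\Her$ yields a
bounded $t$-structure on $\Dd$. Its heart $\Mm$ consists of the objects
with both components in $\Her$, and is the category of morphisms
$f\colon V\ra W$ of $\Her$.

\begin{Lemma}\label{lem:filtration}
  For $X\in\Dd$ and $i\in\ZZ$ there is a functorial triangle
  $X_{\leq i}\ra X\ra X_{>i}\ra X_{\leq i}[1]$, where $X_{\leq i}$
  (resp.\ $X_{>i}$) lies in the extension closure of the $\Pp_j$ with
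  $j\leq i$ (resp.\ $j>i$). These triangles define a finite filtration
  of $X$ with factors $X_i=P_i(V_iX)$, for functors
  $V_i\colon\Dd\ra\Her$. Moreover,
  \begin{equation}\label{eq:V}
    V_i(X[1])\simeq V_{i+3}X,\qquad V_i(FX)\simeq\tau^{-1}V_{i+2}X .
  \end{equation}
\end{Lemma}

\begin{proof}
  An object $f$ of $\Mm$ is filtered by $P_0(\ker f)$,
  $P_1(\operatorname{im}f)$ and $P_2(\operatorname{coker}f)$, in this
  order. So $\Mm[-n]\subseteq\Pp_{3n}*\Pp_{3n+1}*\Pp_{3n+2}$, and each
  object of $\Dd$ lies in some $\Pp_a*\Pp_{a+1}*\cdots*\Pp_b$. By
  \eqref{eq:hom} we have $\Hom(\Pp_j,\Pp_l)=0$ for $j<l$. Thus for each
  $i$ the two extension closures define a $t$-structure, and we take
  its truncations. Formula \eqref{eq:V} follows from \eqref{eq:F}.
\end{proof}

\begin{Proposition}\label{prop:notph}
  The algebra $A$ is $\tau_2$-finite and is not piecewise hereditary.
\end{Proposition}

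\begin{proof}
  Since $A=P_1\Lambda\oplus P_2\Lambda$, the first claim follows from
  \eqref{eq:F} and \eqref{eq:hom}.

  By a path we mean a sequence of non-zero morphisms between
  indecomposables. Let $X\in\Mm$ be the monomorphism of the almost-split
  sequence $0\ra L_0\ra L_1^m\ra L_2\ra0$. Its factors are $P_1L_0$ and
  $P_2L_2$. It is not their direct sum, so it is indecomposable, and we
  get a path $P_1L_0\ra X\ra P_2L_2$. The autoequivalence $F[-1]$ sends
  $P_iL_j$ to $P_{i+1}L_{j+2}$. Applying its powers we obtain a path from
  $P_1L_0$ to $P_7L_{12}$. Further
  $\Hom(P_7L_{12},P_4L_0)=\Ext^1(L_{12},L_0)\neq0$. So there is a path
  from $P_1L_0$ to $P_4L_0=(P_1L_0)[-1]$. The derived category of a
  hereditary category contains no path from an object $Y$ to $Y[-1]$.
\end{proof}

\section{Rigid objects}
\label{sec:rigid}

\subsection*{Short exact sequences}

Let $\Ss=\Pp_1*\Pp_2$. This is the full subcategory of $\Mm$ formed by
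the monomorphisms, so an object $X\in\Ss$ is a short exact sequence in
$\Her$ with first term $V_1X$ and last term $V_2X$. By the snake lemma
$\Ss$ is closed under extensions, and $V_1$, $V_2$ are exact on $\Ss$. We
call $X$ \emph{positive} if
$$
X\in\Ss\quad\text{and}\quad\Ext^1(V_1X,\tau^{-1}V_2X)=0 .
$$

\begin{Lemma}\label{lem:S}
  Let $X,Y\in\Ss$.
  \begin{itemize}
  \item[(a)] We have $\Hom(X,F^sY[n])=0$ unless $-1\leq2s+3n\leq5$. In
    particular $\Hom(X,Y[n])=0$ for $n\neq0,1$.
  \item[(b)] If $X$ is positive, then $\pi X$ is rigid in $\Clu$ if and
    only if $X$ is rigid in $\Dd$.
  \end{itemize}
\end{Lemma}

\begin{proof}
  The factors of $X$ lie in $\Pp_j$ and those of $F^sY[n]$ in
  $\Pp_{i-2s-3n}$, where $i,j\in\{1,2\}$. The difference of the indices
  is $j-i+2s+3n$, with $|j-i|\leq1$. So (a) follows from \eqref{eq:hom}.

  By (a) only the values $s=-2,-1,0,1$ contribute to
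  $\Hom_\Clu(\pi X,\pi X[1])$. Serre duality gives
  $\Hom(X,F^sX[1])\simeq\dual\Hom(X,F^{-s-1}X[1])$, so we need only
  consider $s=0,1$. For $s=1$ the only pair of factors allowed by
  \eqref{eq:hom} is $(j,i)=(1,2)$. It contributes
  $\Ext^1(V_1X,\tau^{-1}V_2X)$, which is zero. This proves (b).
\end{proof}

\subsection*{Shape of the rigid objects}

We first show that extensions between factors of the same index cannot
cancel.

\begin{Lemma}\label{lem:factors}
  Let $X,Y\in\Dd$ with $\Hom(X,Y[1])=0$. Then $\Ext^1(V_iX,V_iY)=0$ for
  all $i$.
\end{Lemma}

\begin{proof}
  The filtrations yield maps
  $$
  \Hom(X_{\geq i},Y_{\leq i}[1])\xrightarrow{\alpha}\Hom(X_i,Y_i[1])
  \xrightarrow{\beta}\Hom(X_{\leq i},Y_{\geq i}[1]).
  $$
  By \eqref{eq:hom} the spaces $\Hom(X_{>i},Y_{\leq i}[2])$ and
  $\Hom(X_i,Y_{<i}[2])$ vanish, so $\alpha$ is surjective. Likewise
  $\Hom(X_{<i},Y_i)$ and $\Hom(X_{\leq i},Y_{>i})$ vanish, so $\beta$ is
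  injective. The composition $X_{\leq i}\ra X_i\ra X_{\geq i}$ factors
  through $X$, and the same holds for $Y$. Hence $\beta\alpha$ factors
  through $\Hom(X,Y[1])=0$. The middle term, which equals
  $\Ext^1(V_iX,V_iY)$, is therefore zero.
\end{proof}

\begin{Proposition}\label{prop:rigid}
  Let $Z$ be a rigid object of $\Clu$, not necessarily indecomposable.
  Then $Z$ or $Z[1]$ is isomorphic to the image of a positive object.
\end{Proposition}

\begin{proof}
  By (C1) we may write $Z=\pi X$. We collect the odd and the even
  factors of $X$ in the finite sums
  $$
  U=\bigoplus_s V_1(F^sX)=\bigoplus_s\tau^{-s}V_{2s+1}X,\qquad
  W=\bigoplus_s V_2(F^sX)=\bigoplus_s\tau^{-s}V_{2s+2}X .
  $$
  Since $\Hom(F^sX,F^tX[1])=0$ for all $s,t$, Lemma~\ref{lem:factors}
  shows that $U$ and $W$ are rigid. So $U\in\add\Lambda_a$ and
  $W\in\add\Lambda_c$ for some $a,c$. By \eqref{eq:L} we have
  \begin{equation}\label{eq:ac}
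    \Ext^1(\Lambda_a,\tau^{-1}\Lambda_c)=0\ \text{ if } a\leq c+2,\qquad
    \Ext^1(\Lambda_c,\Lambda_a)=0\ \text{ if } c\leq a .
  \end{equation}
  Hence $\Ext^1(U,\tau^{-1}W)=0$ or $\Ext^1(W,U)=0$. By \eqref{eq:V},
  passing from $X$ to $X[1]$ replaces $(U,W)$ by $(\tau W,\tau^2U)$.
  Thus the second condition for $X$ is the first condition for $X[1]$,
  and we may assume that $\Ext^1(U,\tau^{-1}W)=0$.

  Let $i=2s+2$ be even. Then
  $$
  \Ext^1(V_{i+1}X,V_iX)\simeq
  \Ext^1(\tau^{-s-1}V_{2s+3}X,\,\tau^{-1}\tau^{-s}V_{2s+2}X)
  $$
  is a summand of $\Ext^1(U,\tau^{-1}W)$, hence zero. For $j>l$ formula
  \eqref{eq:hom} shows that $\Hom(\Pp_j,\Pp_l[1])=0$ unless $j=l+1$.
  Consequently $\Hom(X_{>i},X_{\leq i}[1])=0$, and the filtration of $X$
  splits at each even $i$. We obtain $X\simeq\bigoplus_sX^{(s)}$ with
  $X^{(s)}\in\Pp_{2s+1}*\Pp_{2s+2}$.

  The object $X'=\bigoplus_sF^sX^{(s)}$ lies in $\Ss$ and satisfies
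  $\pi X'\simeq\pi X$. Since $V_1X'\simeq U$ and $V_2X'\simeq W$, it is
  positive.
\end{proof}

\begin{Corollary}\label{cor:window}
  Let $X,Y\in\Dd$ be indecomposables such that $\pi X$ and $\pi Y$ are
  rigid. Then the degrees of two non-zero homogeneous morphisms
  $\pi X\ra\pi Y$ differ by at most three.
\end{Corollary}

\begin{proof}
  Each of $X$ and $Y$ lies in $F^t\Ss$ or in $F^t\Ss[-1]$ for some $t$.
  Now apply Lemma~\ref{lem:S}\,(a).
\end{proof}

\section{Lifting of cluster-tilting objects}
\label{sec:lifting}

\begin{Theorem}\label{thm:lifting}
  For each $m\geq2$, every cluster-tilting object of $\Clu(A)$ is
  isomorphic to $\pi T$ for a tilting complex $T\in\Mm$ with
  $\gldim\End(T)\leq2$. Thus the connected $\tau_2$-finite algebra $A$
  has the lifting property without being piecewise hereditary.
\end{Theorem}

\begin{proof}
  Let $Z$ be a cluster-tilting object. We first assume that $Z=\pi T$
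  with $T$ positive. Then $T$ has four pairwise non-isomorphic
  indecomposable summands.

  \noindent
  \textnormal{(1)} {\it $T$ is a tilting complex.}

  By rigidity and Lemma~\ref{lem:S}\,(a) we have $\Hom(T,T[n])=0$ for
  all $n\neq0$. It remains to show that $T$ generates $\Dd$. By
  Lemma~\ref{lem:factors} there are $a,c$ with $V_1T\in\add\Lambda_a$ and
  $V_2T\in\add\Lambda_c$. Put $M=P_1\Lambda_a\oplus P_5\Lambda_c$. This
  object generates $\Dd$, since the thick subcategory it generates
  contains $P_1\Lambda$ and $P_2\Lambda$. By \eqref{eq:hom} we have
  $\Hom(M,M[n])=0$ for $n>0$. So $M$ is a silting object. Since
  $(P_5\Lambda_c)[1]=P_2\Lambda_c$, the object $T$ lies in
  $\add M*\add M[1]$.

  A presilting object in $\add M*\add M[1]$ is a summand of a silting
  object, its Bongartz completion~\cite{Ai}. The indecomposable summands
  of a basic silting object form a basis of $\Groth(\Dd)\simeq\ZZ^4$,
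  see~\cite{AI}. Hence $T$ itself is silting, and it generates $\Dd$.

  \noindent
  \textnormal{(2)} {\it The algebra $B=\End(T)$ has global dimension at
  most two.}

  Being derived equivalent to $A$, the algebra $B$ has finite global
  dimension. This dimension is then the largest $n$ for which
  $$
  \Ext^n_B(\dual B,B)\simeq\Hom(\nu T,T[n])\simeq\Hom(T,FT[n-2])
  $$
  is non-zero. For $n=3$ this space vanishes because $\pi T$ is rigid.
  For $n\geq4$ it vanishes by Lemma~\ref{lem:S}\,(a).

  By Proposition~\ref{prop:rigid} the only other case is
  $Z[1]\simeq\pi T'$ with $T'$ positive. Then (1) and (2) apply to $T'$,
  hence to $T=F^2T'[-1]$. We have $\pi T\simeq Z$ and
  $T\in\Pp_0*\Pp_1\subseteq\Mm$. The last sentence of the theorem now
  follows from Proposition~\ref{prop:notph}.
\end{proof}

\begin{Remark}\label{rem:new}
  All the lifts lie in the single abelian category $\Mm$, and each of
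  them is a monomorphism or an epimorphism of $\Her$. So the problem has
  a negative answer even if the lifts are required to lie in a common
  heart.

  By the theorem of Pan~\cite{Pan} quoted in the introduction, $A$ is
  not of acyclic cluster type. A weighted projective line whose
  Grothendieck group has rank four is derived equivalent to a hereditary
  algebra. Hence $\Clu(A)$ is not the cluster category of a hereditary
  or of a canonical algebra.
\end{Remark}

\section{Relationship to quiver mutations}
\label{sec:mutation}

The \emph{tilting graph} of $\Clu$ has the isomorphism classes of
cluster-tilting objects as vertices and the mutations as edges. A
cluster-tilting object is \emph{reachable} if it lies in the component of
$\pi A$. An indecomposable object is \emph{reachable} if it is a summand
of a reachable cluster-tilting object. We write $Q_T$ for the quiver of
$\End_\Clu(T)$, with arrows pointing in the direction of the morphisms.

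\subsection*{The initial component}

For $c\leq a\leq c+2$ put $T(a,c)=P_1\Lambda_a\oplus P_2\Lambda_c$. By
\eqref{eq:hom} and \eqref{eq:ac} this object is positive and rigid. So
$\pi T(a,c)$ is cluster-tilting, by Lemma~\ref{lem:S}\,(b) and (C2).

\begin{Lemma}\label{lem:shift}
  The objects $\pi P_1L_i$ and $\pi P_2L_i$ are reachable. The component
  of $\pi A$ is stable under $[1]$ and $[-1]$.
\end{Lemma}

\begin{proof}
  Changing $a$ or $c$ by one, within the allowed range, exchanges one
  summand of $T(a,c)$. Since $A=T(0,0)$, all $\pi T(a,c)$ are reachable.
  By \eqref{eq:F} we have $\pi A[1]\simeq\pi T(-2,-4)$. So the graph
  automorphism $[1]$ maps the component of $\pi A$ onto itself.
\end{proof}

Let $Q$ be the quiver with vertices $1,2,3,4$ and arrows
$$
x_s\colon1\ra2,\quad y_s\colon2\ra3,\quad z_s\colon3\ra4\quad
(1\leq s\leq m),\qquad u\colon3\ra1,\quad v\colon4\ra2 .
$$
The algebra $A$ is given by the arrows $x_s,z_s,u,v$ and the relations
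$x_su=vz_s$. By \cite[Thm.~6.12]{Ke} the category $\Clu$ is the cluster
category of $Q$ with the potential $\Phi=\sum_sy_s(x_su-vz_s)$, and
$\End_\Clu(\pi A)$ is the Jacobian algebra.

Formulas \eqref{eq:L}--\eqref{eq:hom} give $\End_\Clu(\pi P_iL_j)=k$. So
all oriented cycles vanish in the Jacobian algebra. Hence $\Phi$ is rigid
in the sense of \cite{DWZ}, and therefore non-degenerate. By \cite{KY}
the quiver of a reachable cluster-tilting object has no loops and no
$2$-cycles, and it changes under mutation by the Fomin-Zelevinsky rule.

\begin{Proposition}\label{prop:link}
  A cluster-tilting object with a reachable indecomposable summand is
  reachable.
\end{Proposition}

\begin{proof}
  Let $E$ be an indecomposable summand of a reachable cluster-tilting
  object $T$. Let $R$ be obtained from $Q_T$ by deleting the vertex $E$.

  Since $\pi A[\pm1]$ is reachable, $Q$ has a reddening sequence, that
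  is, a mutation sequence after which all $c$-vectors are negative,
  see~\cite{Ke2}. The existence of such a sequence is preserved by
  mutation and by passage to full subquivers~\cite{Mu}. So $R$ has a
  reddening sequence.

  We deduce that $R$ is mutation equivalent to an acyclic quiver, using
  an argument of Seven~\cite{Se}. Otherwise all quivers in the mutation
  class of $R$ are oriented triangles, possibly with multiple arrows.
  The kernel of the skew-symmetric form of $R$ is then spanned by a
  vector $w$ with positive coordinates. In each seed the $c$-vectors form
  a basis, in which the form is given by the quiver of the seed. So the
  three coordinates of $w$ in this basis are non-zero and have the same
  sign. A mutation changes only one of these coordinates, hence they
  stay positive. Then the $c$-vectors cannot all be negative, a
  contradiction.

  The cluster-tilting objects containing $E$ correspond, compatibly with
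  mutation, to those of the reduction $\Clu_E$ of $\Clu$ at $E$,
  see~\cite{IY}. This is an algebraic $2$-Calabi-Yau
  category~\cite{BIRS}, and we have just shown that it has a
  cluster-tilting object with acyclic quiver. By \cite{KR} it is the
  cluster category of this quiver, so its tilting graph is
  connected~\cite{5clu}. Thus every cluster-tilting object containing
  $E$ lies in the component of $T$.
\end{proof}

\subsection*{Degrees of cycles}

Let $T$ be a reachable cluster-tilting object. A choice of lifts to $\Dd$
of its summands defines a grading of $\End_\Clu(T)$, and we represent the
arrows of $Q_T$ by homogeneous morphisms. The degree of an oriented
cycle does not depend on the lifts, nor does the difference of the
degrees of two parallel paths.

By \cite[Sec.~6]{AO2} a (left) mutation at a vertex $j$ changes the
graded quiver as follows. For each path $i\ra j\ra l$ one adds an arrow
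$i\ra l$ of the same degree. The arrows at $j$ are reversed, a degree $d$
becoming $-d$ on one side of $j$ and $1-d$ on the other side. Finally one
removes $2$-cycles, all of which have degree one. In our situation no
$2$-cycle remains.

\begin{Lemma}\label{lem:parallel}
  Parallel arrows of $Q_T$ have the same degree.
\end{Lemma}

\begin{proof}
  Assume that there are $n\geq2$ arrows from a summand $Z_0$ to a summand
  $Z_1$, not all of the same degree. We keep the other two summands
  fixed and mutate alternately, replacing $Z_0$ by $Z_2$, then $Z_1$ by
  $Z_3$, and then $Z_2$ by $Z_4$. By the mutation rule, for each
  $r=0,\ldots,3$ there are arrows $f_r,g_r\colon Z_r\ra Z_{r+1}$ with
  $\deg f_r<\deg g_r$.

  The reduction of $\Clu$ at the two fixed summands is the cluster
  category of the Kronecker quiver with $n$ arrows~\cite{IY,KR}. There
  $Z_0,\ldots,Z_4$ become the first five indecomposable preprojective
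  modules, and $f_r,g_r$ become non-zero module homomorphisms. A non-zero
  map between consecutive preprojective modules is a monomorphism or an
  epimorphism by \cite[Lem.~4.1]{HR}, hence a monomorphism for dimension
  reasons. So $f_3f_2f_1f_0$ and $g_3g_2g_1g_0$ are non-zero in the
  reduction, and therefore in $\Clu$. Their degrees differ by at least
  four, which contradicts Corollary~\ref{cor:window}.
\end{proof}

\begin{Proposition}\label{prop:cycles}
  Each oriented cycle of $Q_T$ has positive degree.
\end{Proposition}

\begin{proof}
  It suffices to show that cycles without repeated vertices have degree
  one. These have length three or four. By Lemma~\ref{lem:parallel} we
  may write $d_{ij}$ for the degree of the arrows $i\ra j$.

  Consider a path $i\ra j\ra l$ and mutate at $j$. If $Q_T$ has an arrow
  $l\ra i$, then a $2$-cycle is removed, so $d_{ij}+d_{jl}+d_{li}=1$.
  This settles the cycles of length three. If $Q_T$ has an arrow
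  $i\ra l$, then Lemma~\ref{lem:parallel}, applied after the mutation,
  gives $d_{il}=d_{ij}+d_{jl}$.

  These two formulas show that a cycle of length four with a chord has
  degree one. If it has no chord, mutation at one of its vertices yields
  a cycle of length three with the same degree.
\end{proof}

\section{The tilting graph}

We fix rigid objects $U,W\in\Her$ with $\Ext^1(U,\tau^{-1}W)=0$ and put
$$
\Ff=\{X\in\Ss\mid V_1X\in\add U,\ V_2X\in\add W\}.
$$
This subcategory of $\Dd$ is closed under extensions and summands, and
its objects are positive. By Lemma~\ref{lem:S} we have
$\Hom(\Ff,\Ff[n])=0$ for $n\neq0,1$, and rigid objects of $\Ff$ have
rigid images in $\Clu$. Since $\Ss\cap F^s\Ss=0$ for $s\neq0$,
non-isomorphic indecomposables of $\Ff$ have non-isomorphic images. We
call an indecomposable $X\in\Ff$ reachable if $\pi X$ is.

By an \emph{exceptional sequence} $(E_1,\ldots,E_r)$ we mean a sequence
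of rigid objects of $\Ff$ with $\End(E_i)=k$ and $\Hom(E_i,E_j[n])=0$ for
$i<j$ and all $n$. An object is \emph{filtered} by the sequence if it
lies in $\add E_1*\cdots*\add E_r$. By semi-orthogonality such a
filtration is functorial. In particular it passes to direct summands.

\begin{Lemma}\label{lem:order}
  Let $Y\in\Ff$ be rigid with at least one reachable indecomposable
  summand. Then all its indecomposable summands are reachable, and their
  isomorphism classes can be ordered into an exceptional sequence.
\end{Lemma}

\begin{proof}
  By (C2) and Proposition~\ref{prop:link} we have $\pi Y\in\add T$ for a
  reachable cluster-tilting object $T$. We grade $Q_T$ by lifts which
  include the indecomposable summands of $Y$. A non-zero non-isomorphism
  in $\Dd$ between two of these summands is a linear combination of paths
  of positive length and degree zero. By Proposition~\ref{prop:cycles}
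  there is no cycle of such morphisms. So each summand has endomorphism
  ring $k$, and the required order exists.
\end{proof}

The next proof lowers the number of factors in a filtration. It follows
the pattern of the algorithm of Derksen and Weyman~\cite{DW} for
representations of quivers.

\begin{Proposition}\label{prop:reduction}
  Let $X\in\Ff$ be rigid and indecomposable. If $X$ is filtered by an
  exceptional sequence $(E_1,\ldots,E_r)$ of reachable objects, then $X$
  is reachable.
\end{Proposition}

\begin{proof}
  We use induction on $r$, the case $r=1$ being clear.

  \emph{Case $r=2$.} We may assume that $n=\dim\Hom(E_2,E_1[1])$ is
  positive. Form the universal extension
  $E_1^n\ra G\ra E_2\ra E_1^n[1]$. Then $\Hom(G,E_1[1])=0$ by
  universality. The spaces $\Hom(E_1,G[1])$ and $\Hom(G,E_2[1])$ vanish
  since $(E_1,E_2)$ is exceptional. Hence $E_1\oplus G$ is rigid. As the
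  extension is given by a basis of $\Hom(E_2,E_1[1])$, the object $G$ has
  no summand $E_1$, so it is indecomposable. Further
  $\Hom(E_1,G)\simeq k^n$. Lemma~\ref{lem:order} now gives $\End(G)=k$
  and $\Hom(G,E_1)=0$.

  Thus $E_1\oplus G$ is a tilting object in the thick subcategory
  generated by $E_1$ and $E_2$, and its endomorphism ring is the
  Kronecker algebra $K$ with $n$ arrows. The resulting equivalence with
  $\Der(K)$ sends $E_1$ to the simple projective module and $E_2$ to the
  simple injective module. It therefore identifies $\add E_1*\add E_2$
  with $\md K$. The rigid indecomposable module $X$ is preprojective or
  preinjective. So it is joined to $E_1$ or $E_2$ by a chain of
  indecomposables in which any two neighbours have a rigid direct sum.
  By Lemma~\ref{lem:order} it is reachable.

  \emph{Case $r\geq3$.} Among all exceptional sequences of at most $r$
  reachable objects which filter $X$, we choose one for which the total
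  number $\sum n_i$ of factors is minimal. Here $n_i$ is the multiplicity
  of $E_i$. If fewer than $r$ of the $n_i$ are positive, we are done by
  induction. We assume that $n_1,\ldots,n_r>0$ and derive a
  contradiction.

  The filtration gives triangles in $\Dd$
  $$
  X'\ra X\ra E_r^{n_r}\ra X'[1],\qquad
  E_1^{n_1}\ra X\ra X''\ra E_1^{n_1}[1],
  $$
  where $X'$ is filtered by $(E_1,\ldots,E_{r-1})$ and $X''$ by
  $(E_2,\ldots,E_r)$. Since $\Hom(\Ff,\Ff[2])=0$, the space
  $\Hom(X,X[1])=0$ maps onto each of
  $$
  \Hom(X',X[1])\simeq\Hom(X',X'[1]),\qquad
  \Hom(X,X''[1])\simeq\Hom(X'',X''[1]).
  $$
  So $X'$ and $X''$ are rigid. By induction their indecomposable summands
  are reachable.

  By Lemma~\ref{lem:order} the distinct indecomposable summands of $X'$
  form an exceptional sequence $(G_1,\ldots,G_t)$. Their classes in
  $\Groth(\Dd)$ are linearly independent and lie in the span of the
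  classes of $E_1,\ldots,E_{r-1}$, so $t\leq r-1$. Now
  $(G_1,\ldots,G_t,E_r)$ is an exceptional sequence of reachable objects
  which filters $X$. In the new filtration each indecomposable summand
  of $X'$ counts as a single factor. By minimality each of them had a
  single factor before, that is,
  $X'\simeq\bigoplus_{i<r}E_i^{n_i}$. In the same way
  $X''\simeq\bigoplus_{i>1}E_i^{n_i}$.

  Since $1<2<r$, we obtain morphisms
  $$
  E_2^{n_2}\ra X'\ra X\ra X''\ra E_2^{n_2},
  $$
  each of which induces an isomorphism on the factors belonging to $E_2$.
  Their composition is thus invertible, and $E_2^{n_2}$ is a proper
  non-zero summand of $X$. This is the required contradiction.
\end{proof}

\begin{Theorem}\label{thm:connected}
  For each $m\geq2$ the tilting graph of $\Clu(A)$ is connected. The
  cluster-tilting objects form a cluster structure in the sense
  of~\cite{BIRS}.
\end{Theorem}

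\begin{proof}
  By Proposition~\ref{prop:link} it suffices to show that each rigid
  indecomposable $Z\in\Clu$ is reachable. By Lemma~\ref{lem:shift} and
  Proposition~\ref{prop:rigid} we may assume that $Z=\pi X$ with $X$
  positive. The objects $U=V_1X$ and $W=V_2X$ are rigid by
  Lemma~\ref{lem:factors}, say $U\in\add\Lambda_a$ and
  $W\in\add\Lambda_c$. We use them to define $\Ff$. Those members of
  $$
  (P_1L_{a+1},\ P_1L_a,\ P_2L_{c+1},\ P_2L_c)
  $$
  which lie in $\Ff$ form an exceptional sequence by \eqref{eq:hom}, and
  this sequence filters $X$. Its members are reachable by
  Lemma~\ref{lem:shift}. So $X$ is reachable by
  Proposition~\ref{prop:reduction}.

  In particular no cluster-tilting object has a loop or a $2$-cycle in
  its quiver. By \cite{BIRS} this gives the second assertion.
\end{proof}

Let $s_1,s_2$ be the simple reflections in the Weyl group of the
Kronecker quiver with $m\geq2$ arrows. For an element $w$ of this group
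let $\Clu_w$ be the Frobenius category of modules over the preprojective
algebra attached to $w$ in \cite{BIRS,GLS}.

\begin{Corollary}\label{cor:weyl}
  If $w$ has length six, then any two cluster-tilting objects of $\Clu_w$
  are connected by mutations.
\end{Corollary}

\begin{proof}
  By symmetry we may take $w=(s_1s_2)^3$. The quiver with potential which
  \cite{BIRSm} attaches to this reduced word, with the two
  projective-injective vertices removed, is $(Q,\Phi)$. By \cite{ART} the
  stable category of $\Clu_w$ is triangle equivalent to its cluster
  category, hence to $\Clu(A)$. Passage to the stable category does not
  change the tilting graph.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting
  theory}, Compos. Math. 150 (2014), 415--452.

\bibitem{Ai} T.~Aihara, \emph{Tilting-connected symmetric algebras},
  Algebr. Represent. Theory 16 (2013), 873--894.

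\bibitem{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in
  triangulated categories}, J. Lond. Math. Soc. (2) 85 (2012), 633--668.

\bibitem{Am} C.~Amiot, \emph{Cluster categories for algebras of global
  dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009),
  2525--2590.

\bibitem{Am2} C.~Amiot, \emph{On generalized cluster categories}, in:
  Representations of algebras and related topics, Eur. Math. Soc.,
  Z\"urich, 2011, 1--53.

\bibitem{AO1} C.~Amiot and S.~Oppermann, \emph{The image of the derived
  category in the cluster category}, Int. Math. Res. Not. IMRN (2013),
  733--760; arXiv:1010.1129.

\bibitem{AO2} C.~Amiot and S.~Oppermann, \emph{Cluster equivalence and
  graded derived equivalence}, Doc. Math. 19 (2014), 1155--1206.

\bibitem{ART} C.~Amiot, I.~Reiten and G.~Todorov, \emph{The ubiquity of
  generalized cluster categories}, Adv. Math. 226 (2011), 3813--3849.

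\bibitem{BKL} M.~Barot, D.~Kussin and H.~Lenzing, \emph{The cluster
  category of a canonical algebra}, Trans. Amer. Math. Soc. 362 (2010),
  4313--4330.

\bibitem{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott,
  \emph{Cluster structures for 2-Calabi-Yau categories and unipotent
  groups}, Compos. Math. 145 (2009), 1035--1079.

\bibitem{BIRSm} A.~B.~Buan, O.~Iyama, I.~Reiten and D.~Smith,
  \emph{Mutation of cluster-tilting objects and potentials}, Amer. J.
  Math. 133 (2011), 835--887.

\bibitem{5clu} A.~B.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and
  G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math.
  204 (2006), 572--618.

\bibitem{DW} H.~Derksen and J.~Weyman, \emph{On the canonical
  decomposition of quiver representations}, Compositio Math. 133 (2002),
  245--265.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with
  potentials and their representations I: Mutations}, Selecta Math. 14
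  (2008), 59--119.

\bibitem{FG} C.~Fu and S.~Geng, \emph{On cluster-tilting graphs for
  hereditary categories}, Adv. Math. 383 (2021), 107670.

\bibitem{GLS} C.~Gei{\ss}, B.~Leclerc and J.~Schr\"oer, \emph{Kac-Moody
  groups and cluster algebras}, Adv. Math. 228 (2011), 329--433.

\bibitem{HR} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans.
  Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated
  categories and rigid Cohen-Macaulay modules}, Invent. Math. 172 (2008),
  117--168.

\bibitem{Ke} B.~Keller, \emph{Deformed Calabi-Yau completions}, J. Reine
  Angew. Math. 654 (2011), 125--180.

\bibitem{Ke2} B.~Keller and L.~Demonet, \emph{A survey on maximal green
  sequences}, Contemp. Math. 758 (2020), 267--286.

\bibitem{KR} B.~Keller and I.~Reiten, \emph{Acyclic Calabi-Yau
  categories}, Compos. Math. 144 (2008), 1332--1348.

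\bibitem{KY} B.~Keller and D.~Yang, \emph{Derived equivalences from
  mutations of quivers with potential}, Adv. Math. 226 (2011),
  2118--2168.

\bibitem{Mu} G.~Muller, \emph{The existence of a maximal green sequence
  is not invariant under quiver mutation}, Electron. J. Combin. 23
  (2016), Paper 2.47.

\bibitem{Pan} S.~Pan, \emph{Compatible gradings on dg models and cluster
  equivalence}, preprint (2026), arXiv:2611.04328.

\bibitem{Se} A.~I.~Seven, \emph{Maximal green sequences of
  skew-symmetrizable $3\times3$ matrices}, Linear Algebra Appl. 440
  (2014), 125--130.

\end{thebibliography}

\end{document}
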